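\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\ext}{{\mathrm{ext}}}
\newcommand{\unip}{{\mathrm{u}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\scD}{\mathscr{D}}
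\newcommand{\scN}{\mathscr{N}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\hV}{\widehat{\mathbb{V}}}
\newcommand{\hT}{\widehat{\mathscr{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The singular Finkelberg--Mirkovi\'c conjecture]{The singular Finkelberg--Mirkovi\'c conjecture fails in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

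\begin{document}

\begin{abstract}
The singular Finkelberg--Mirkovi\'c conjecture identifies each block of representations of a reductive group, in any positive characteristic, with a category of Whittaker perverse sheaves on the dual affine Grassmannian. We disprove it for every quasi-simple simply connected group and every bad prime, with the possible exception of $G_2$ in characteristic $2$. In many cases, including $\mathrm{Spin}_{12}$, $E_7$ and $E_8$ in characteristic $2$, the predicted characters of simple modules are already wrong.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Finkelberg and Mirkovi\'c~\cite{fm} proposed a description of the principal block of a reductive group by perverse sheaves on an affine Grassmannian. It requires the characteristic $\ell$ to be at least the Coxeter number, and has been proved under slightly stronger assumptions by Bezrukavnikov and Riche~\cite{br2}. Its ``singular'' extension~\cite[Conjecture~2.10]{ar-survey} applies to all blocks, and so offers a geometric model for the whole category of representations at every prime. Two theorems valid for all $\ell$ support this extension: the case of the Steinberg block~\cite{bgmrr}, and the geometric Steinberg formula of Achar and Riche~\cite{ar}. For large $\ell$, a graded version is known for certain singular blocks~\cite{acr}.

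In this paper we show that the extension is false. It breaks down at the bad primes, in simply laced types as well as in the others, and often at the level of characters.

\subsection{The singular Finkelberg--Mirkovi\'c conjecture}
\label{ss:conj}

We mostly use the notation of~\cite{ar}. Let $G$ be a simple group of adjoint type over an algebraically closed field $\F$ of characteristic $p>0$, with a maximal torus $T$ and a negative Borel subgroup $B \supset T$. Let $\fR \supset \fR_+$ be the roots and the positive roots, $\theta$ the highest root, and $(W,S)$ the Weyl group. The simple roots $\alpha_1,\dots,\alpha_r$ are numbered as in Bourbaki, and $\varpi_1,\dots,\varpi_r$ is the dual basis of $\bY=X_*(T)$. We set $\varsigma=\varpi_1+\dots+\varpi_r$.

Fix a prime $\ell \neq p$ and an algebraic closure $\bk$ of $\F_\ell$. Let $\bG$ be the simply connected $\bk$-group whose root datum is dual to that of $G$. A dominant weight $\xi \in \bY$ determines a Weyl module $\sM(\xi)$, an induced module $\sN(\xi)$, a simple module $\sL(\xi)$ and an indecomposable tilting module $\sT(\xi)$. The groups $W_\aff = W \ltimes \Z\fR^\vee$ and $W_\ext=W \ltimes \bY$ act on $\bY$ by
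\[
(t_\nu v) \cdot \lambda = v(\lambda+\varsigma)+\ell\nu-\varsigma .
\]
The simple reflections of $W_\aff$ form the set $S_\aff=S \cup \{s_0\}$.

Let $\Gr$ be the affine Grassmannian of $G$. For $A \subsetneq S_\aff$, consider the category
\[
\Perv^A(\Gr) := \Perv_{(I^A_\unip,\cX_A)}(\Gr,\bk)
\]
of Whittaker perverse sheaves defined in~\cite[\S 3.5]{ar}. Here $I_\unip$ is the pro-unipotent radical of the Iwahori subgroup, $I_\unip^A$ is its conjugate by the longest element $w_A$ of $W_A$, and $\cX_A$ is an Artin--Schreier character sheaf which is nontrivial exactly on the simple root subgroups indexed by $A$. Let $W^S_\ext$ be the set of $w \in W_\ext$ which are minimal in $wW$, and let ${}^A W^S_\ext$ be the set of $w$ which are minimal in $W_Aw$ and satisfy $W_A w \subset W^S_\ext$. Then $\Perv^A(\Gr)$ is a highest weight category with weight poset ${}^A W^S_\ext$. Its standard, costandard, simple and indecomposable tilting objects are denoted $\Delta^A_w$, $\nabla^A_w$, $\IC^A_w$ and $\cT^A_w$. The superscript is omitted when $A=\varnothing$.

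Now let $\lambda \in \bY$ be such that $\lambda+\varsigma$ is dominant and $\la \theta,\lambda+\varsigma \ra \leq \ell$, and let $A$ be the set of elements of $S_\aff$ which fix $\lambda$. A coset $c \in W_\ext/W_\aff$ determines a connected component $\Gr^c$. The map $w \mapsto w^{-1} \cdot \lambda$ is a bijection from ${}^A W^S_\ext \cap c$ to the set of dominant weights in a single $W_\aff$-orbit; we call $w$ the \emph{label} of $w^{-1}\cdot\lambda$. Let $\Rep_{\lambda,c}(\bG)$ be the block generated by the simple modules with these highest weights.

\begin{conj}[Singular Finkelberg--Mirkovi\'c conjecture]
\label{conj}
For all $\lambda$ and $c$ there is an equivalence
$\Perv^A(\Gr^c) \cong \Rep_{\lambda,c}(\bG)$
which takes $\Delta^A_w$, $\nabla^A_w$, $\IC^A_w$ to $\sM(w^{-1} \cdot \lambda)$, $\sN(w^{-1} \cdot \lambda)$, $\sL(w^{-1} \cdot \lambda)$ respectively.
\end{conj}

\begin{rmk}
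\begin{enumerate}
\item
One usually asks in addition that convolution with the Satake category should correspond to tensor product with Frobenius twists. Our counterexamples apply to the weaker statement above.
\item
It is equivalent to make the conjecture for the neutral component only. Indeed, left multiplication by the element $\omega \in c$ of length $0$ identifies the statement for $(\omega^{-1}\cdot\lambda,W_\aff)$ with the statement for $(\lambda,c)$. (This may change the nondegenerate character, but all such characters are conjugate under $T$.)
\end{enumerate}
\end{rmk}

\subsection{Main results}

Recall that the bad primes are $2$ in types $B$, $C$, $D$, the primes $2,3$ in types $G_2$, $F_4$, $E_6$, $E_7$, and the primes $2,3,5$ in type $E_8$.

\begin{thm}
\label{thm:main}
Assume that $\ell$ is bad for $G$, and exclude the case where $G$ has type $G_2$ and $\ell=2$. Then Conjecture~\ref{conj} is false for at least one block of $\bG$.
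\end{thm}

This follows from two more precise statements. The first concerns decomposition numbers.

\begin{thm}
\label{thm:characters}
Assume that $\ell=2$ and $G$ has type $B_r$ or $C_r$ $(r \geq 2)$, $D_r$ $(r \geq 6)$, $E_7$, $E_8$ or $F_4$, or that $\ell=3$ and $G$ has type $G_2$. Then there exist $\lambda$, $c$ and $w,w' \in {}^A W^S_\ext \cap c$ such that
\[
[\sM(w^{-1} \cdot \lambda) : \sL(w'^{-1} \cdot \lambda)] > [\Delta^A_w : \IC^A_{w'}].
\]
\end{thm}

In these cases, therefore, the Euler characteristics of the stalks of the sheaves $\IC^A_w$ do not compute the simple characters of $\bG$. For instance, if $\bG=\mathrm{Spin}_{12}$ and $\ell=2$ then, in the basis of fundamental weights,
\[
[\sM(1,1,2,1,1,1):\sL(0,1,3,0,1,1)] \geq 6,
\]
while the corresponding multiplicity on $\Gr$ is at most $5$.

The second statement concerns endomorphisms of tilting objects, in the following cases.
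\begin{equation}
\label{eqn:table}
\begin{array}{c|ccccccc}
 & \mathrm{(a)} & \mathrm{(b)} & \mathrm{(c)} & \mathrm{(d)} & \mathrm{(e)} & \mathrm{(f)} & \mathrm{(g)} \\ \hline
G & D_r\ (r \geq 4) & E_6 & E_7 & E_6 & F_4 & E_8 & E_8 \\
\ell & 2 & 2 & 3 & 3 & 3 & 3 & 5 \\
\mu & \varpi_1 & \varpi_1 & \varpi_7 & \varpi_1 & \varpi_4 & \varpi_8 & \varpi_8 \\
n & 2r-3 & 15 & 25 & 9 & 9 & 27 & 25
\end{array}
\end{equation}

\begin{thm}
\label{thm:endo}
Let $(G,\ell,\mu,n)$ be as in~\eqref{eqn:table}, let $\lambda=\mu-\varsigma$, and let $w=w_At_{-\varsigma}$, which is the label of $(\ell-1)\varsigma+\mu$. Every nilpotent endomorphism $x$ of $\sT((\ell-1)\varsigma+\mu)$ satisfies $x^n=0$, but $\cT^A_w$ has a nilpotent endomorphism $x$ with $x^n \neq 0$.
\end{thm}

The underlying reason is that representations of $\bG$ are governed by the \emph{cohomology} of flag varieties, and perverse sheaves by the \emph{K-theory} of the dual flag varieties. The simplest difference between these theories is seen on a quadric: a conic section has degree $2$, so it vanishes in cohomology modulo $2$, but it has Euler characteristic $1$, so it survives in K-theory modulo $2$.

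\begin{rmk}
\begin{enumerate}
\item
The cohomological description is due to Riche and Williamson~\cite{rw}, and for large $\ell$ it goes back to Soergel~\cite{soergel}. The K-theoretic one is due to Bezrukavnikov and Riche~\cite{br1}; see also~\cite{eberhardt}. It is observed in the introduction of~\cite{br1} that the algebras occurring there have no obvious grading when $\ell$ is not very good. Our computation for $\mathrm{Spin}_{12}$ is related to the known fact that regular nilpotent and regular unipotent matrices can have different Jordan forms on exterior squares in characteristic $2$; see~\cite{korhonen}.
\item
Our results say nothing about good primes, and in particular nothing about the original conjecture of~\cite{fm}. We do not decide the case of $G_2$ with $\ell=2$. In the cases covered only by Theorem~\ref{thm:endo}, we do not know whether the characters differ.
\end{enumerate}
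\end{rmk}

\subsection{Contents}

Section~\ref{sec:comb} computes the labels of some weights close to the Steinberg weight. Section~\ref{sec:perv} studies the perverse sheaves with these labels, and Section~\ref{sec:rep} the corresponding representations. In Section~\ref{sec:proofs} we compare the two, and end with an example which can be checked independently of the rest of the paper.

\section{Combinatorics near the Steinberg weight}
\label{sec:comb}

\subsection{Labels}
\label{ss:labels}

From now on $c=W_\aff t_{-\varsigma}$. Let $\mu^+ \in \bY$ be dominant with $\la \theta,\mu^+ \ra \leq \ell$, set $\lambda=\mu^+-\varsigma$, and let $A$ be as in~\S\ref{ss:conj}. For $\eta \in W\mu^+$, denote by $u_\eta$ the longest element of $W$ sending $\mu^+$ to $\eta$. We will consider the condition
\begin{equation}
\label{eqn:star}
\la \beta,\eta \ra > -\ell \quad \text{for all $\beta \in \fR_+$.}
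\end{equation}

\begin{lem}
\label{lem:label}
If $\eta \in W\mu^+$ satisfies~\eqref{eqn:star}, then $(\ell-1)\varsigma+\eta$ is dominant, and its label is $u_\eta^{-1}t_{-\varsigma}$.
\end{lem}

\begin{proof}
Dominance is clear. Write $u=u_\eta$ and $w=u^{-1}t_{-\varsigma}$, so that $w^{-1} \cdot \lambda=(\ell-1)\varsigma+\eta$. Let $\mathfrak{A}$ be the fundamental alcove for the usual (undilated) action. An element lies in $W^S_\ext$ if and only if its inverse sends $\mathfrak{A}$ into the dominant chamber. The alcoves $w^{-1}v(\mathfrak{A})$ with $v \in W_A$ all contain in their closure the point $\varsigma+\eta/\ell$ of the open dominant chamber. Hence $W_Aw \subset W^S_\ext$.

It remains to show that $sw>w$ for $s \in A$, i.e.~that the alcove $\varsigma+u(\mathfrak{A})$ lies below its wall of type $s$. If $s=s_i \in S$, this means that $u(\alpha_i)<0$, which holds because $u$ is maximal in $uW_{A \cap S}$. If $s=s_0$, it means that $u(\theta)>0$. In this case $\la u(\theta),\eta \ra=\ell$, so the claim follows from~\eqref{eqn:star}.
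\end{proof}

\subsection{Critical triples}
\label{ss:triples}

Let $J \subset S$, $s_i \in J$ and $\mu \in \bY$. Set $J'=J \smallsetminus \{s_i\}$, and let $J'' \subset J'$ be the set of elements which commute with $s_i$. We call $(J,i,\mu)$ a \emph{critical triple} if
\[
-\ell < \la \beta,\mu \ra \leq \ell \ \ (\beta \in \fR_+), \qquad \la \alpha_i,\mu \ra=1, \qquad \la \alpha_j,\mu \ra=0 \ \ (s_j \in J'),
\]
and if one of the following conditions holds.
\begin{itemize}
\item[(I)] $J=\{s_i,s_j\}$, with $\la \alpha_i,\alpha_j^\vee \ra=-\ell$ and $\la \alpha_j,\alpha_i^\vee \ra=-1$.
\item[(II)] $\ell=2$, $J$ has type $D_6$, and $s_i$ is its third node, so that $J'$ has type $A_2 \times A_3$.
\end{itemize}

\begin{lem}
\label{lem:exist}
A critical triple exists in each case of Theorem~\ref{thm:characters}.
\end{lem}

\begin{proof}
We use the following data.
\[
\begin{array}{c|ccc}
G & J & i & \mu \\ \hline
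B_r & \{r-1,r\} & r-1 & \varpi_{r-1} \\
C_r & \{r-1,r\} & r & \varpi_r \\
G_2 & \{1,2\} & 2 & \varpi_2 \\
F_4 & \{2,3\} & 2 & \varpi_2-\varpi_1=s_1\varpi_1 \\
D_r & \{r-5,\dots,r\} & r-3 & \varpi_{r-3} \\
E_7 & \{2,\dots,7\} & 5 & \varpi_5-\varpi_1=s_1s_3s_4s_2\varpi_2 \\
E_8 & \{2,\dots,7\} & 5 & \varpi_5-\varpi_1-\varpi_8=s_8s_7s_6s_1s_3s_4s_5s_2s_4s_3s_1\varpi_1
\end{array}
\]
In each line, $\mu$ is obtained from a fundamental coweight $\varpi$ with $\la \theta,\varpi \ra \leq 2$ by a (possibly empty) sequence of simple reflections, each of which subtracts a simple coroot exactly once. At each step the only new positive root with negative pairing is that simple root, and its pairing is $-1$. Hence $-1 \leq \la \beta,\mu \ra \leq 2$ for $\beta \in \fR_+$. The other conditions are immediate.
\end{proof}

Given a critical triple, let $\mu^+$ be the dominant conjugate of $\mu$, let $y$ be the longest element of $W_{J'}s_iW_{J'}$, and set
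\[
\eta=w_{J'}s_i\mu=\mu-w_{J'}\alpha_i^\vee, \qquad \xi=(\ell-1)\varsigma+\mu, \qquad \zeta=(\ell-1)\varsigma+\eta.
\]
Note that $y=y^{-1}$, and that $y=w_{J'}w_{J''}s_iw_{J'}$ is also the longest element of $w_{J'}s_iW_{J'}$.

\begin{lem}
\label{lem:triple-labels}
The weights $\xi$ and $\zeta$ are dominant. There exists $a \in W$, minimal in $aW_J$, such that their labels are $aw_{J'}t_{-\varsigma}$ and $ayt_{-\varsigma}$ respectively.
\end{lem}

\begin{proof}
By definition $\mu$ satisfies~\eqref{eqn:star}. Let us check this condition for $\eta$. Let $\fR_J$ be the root subsystem spanned by $J$. Since $W_J$ permutes $\fR_+ \smallsetminus \fR_J$, it suffices to consider $\beta \in \fR_+ \cap \fR_J$. Put $\gamma=w_{J'}\beta$. If $\gamma>0$, then $\la \beta,\eta \ra=\la s_i\gamma,\mu \ra \geq -1$. Otherwise $\gamma \in \fR_{J'}$, and $\la \beta,\eta \ra=-\la \gamma,\alpha_i^\vee \ra \geq -1$ because $\alpha_i$ is a long root.

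Write $u_\mu=v_0u_0$, where $v_0 \in W_J$ and $u_0$ is minimal in $W_Ju_0$. Then $u_0\mu^+$ is the $J$-dominant element of $W_J\mu$, namely $\mu$; in particular $v_0$ fixes $\mu$. We claim that $u_{v\mu}=vu_0$ whenever $v \in W_J$ is maximal in $vW_{J'}$. For this we must show that $(vu_0)^{-1}\beta<0$ for each $\beta \in \fR_+$ orthogonal to $v\mu$. If $\beta \in \fR_J$, then $v^{-1}\beta$ is a negative root of $\fR_{J'}$, and $u_0^{-1}$ preserves signs on $\fR_J$. If $\beta \notin \fR_J$, then $v_0v^{-1}\beta$ is positive and orthogonal to $\mu$, so that
$(vu_0)^{-1}\beta=u_\mu^{-1}(v_0v^{-1}\beta)<0$.

Thus $u_\mu=w_{J'}u_0$ and $u_\eta=yu_0$. We conclude by Lemma~\ref{lem:label}, with $a=u_0^{-1}$.
\end{proof}

\section{Perverse sheaves}
\label{sec:perv}

\subsection{Reduction to the flag variety}
\label{ss:reduction}

We first recall from~\cite[\S\S 3.7--3.8]{ar} the properties of the averaging functor $\Av^A_\psi : \Perv^\varnothing(\Gr) \to \Perv^A(\Gr)$. It is exact and has an exact left adjoint. For $w \in {}^A W^S_\ext$ and $v \in W_A$ it sends $\Delta_{vw}$ to $\Delta^A_w$ and $\nabla_{vw}$ to $\nabla^A_w$. It sends $\IC_w$ to $\IC^A_w$ if $w \in {}^A W^S_\ext$, and kills the other simple objects. In particular,
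\begin{equation}
\label{eqn:indep}
[\Delta^A_w:\IC^A_{w'}]=[\Delta_w:\IC_{w'}] \quad \text{for $w,w' \in {}^A W^S_\ext$.}
\end{equation}

Let $\scO$ be the category of Bruhat-constructible perverse $\bk$-sheaves on $G/B$. Its standard, costandard, simple and indecomposable tilting objects are denoted $\scD_v$, $\scN_v$, $\scL_v$, $\scT_v$ for $v \in W$. For $A \subset S$ there is a Whittaker version $\scO^A$, whose objects $\scD^A_v,\dots,\scT^A_v$ are indexed by the elements $v$ minimal in $W_Av$. The functor $\Av^A_\psi : \scO \to \scO^A$ has the same properties as above.

Let $w_\circ$ be the longest element of $W$. The following facts hold over any field of coefficients; see~\cite[\S 2]{bbm} and~\cite{modrap1}. Each $\scD_v$ has socle $\scL_e$. The object $\scT_{w_\circ}$ is the projective cover and the injective hull of $\scL_e$, and each $\scD_v$ and each $\scN_v$ occurs in it once. Finally, the Radon transform and BGG reciprocity give
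\begin{equation}
\label{eqn:ringel}
[\scD_{vw_\circ}:\scL_{v'w_\circ}]=(\scT_{v'}:\scN_v).
\end{equation}

The orbit $\Gr^\varsigma$ of the arc group is an equivariant affine space bundle $q : \Gr^\varsigma \to G/B$. The preimage of the Schubert cell of $vw_\circ$ is the Iwahori orbit labelled by $vt_{-\varsigma}$. For $A \subset S$, shifted pullback along $q$ identifies $\scO^A$ with the category of Whittaker perverse sheaves on $\Gr^\varsigma$. Since $\Gr^\varsigma$ is open in its closure, \eqref{eqn:ringel} implies that
\begin{equation}
\label{eqn:Gr-to-flag}
[\Delta_{vt_{-\varsigma}}:\IC_{v't_{-\varsigma}}]=(\scT_{v'}:\scN_v) \quad \text{for $v,v' \in W$.}
\end{equation}

We will also use that if $a$ is minimal in $aW_J$, then
\begin{equation}
\label{eqn:coset}
(\scT_{av'}:\scN_{av})=(\scT_{v'}:\scN_v) \quad \text{for $v,v' \in W_J$.}
\end{equation}
Indeed, the union of the cells indexed by $aW_J$ is open in its closure, and is the product of an affine space with the union of the cells indexed by $W_J$. The restriction of $\scT_{av'}$ to this subset is tilting. It is indecomposable, because restriction to an open union of strata is surjective on morphisms between tilting objects. It is therefore the shifted pullback of $\scT_{v'}$.

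\subsection{Reminder on multiplicative Soergel theory}

Let $R$ be the completion of $\bk[\bY]$ at the augmentation ideal. For $J \subset S$ we write $R^J$ for the ring of $W_J$-invariants. Since $\bG$ is simply connected, $R$ is free of rank $|W_J|$ over $R^J$ by~\cite{pittie,steinberg}. We set $C_J=R \otimes_{R^J} \bk$. Verdier's monodromy~\cite{verdier} for the action of $T$ makes $\scO$ an $R$-linear category.

\begin{thm}[{\cite[Sections 9--11]{br1}}]
\label{thm:BR}
\begin{enumerate}
\item
\label{it:BR1}
Monodromy induces an isomorphism $C_S \cong \End(\scT_{w_\circ})$. The functor $\V=\Hom(\scT_{w_\circ},-)$, with values in $R$-modules, is fully faithful on tilting objects.
\item
\label{it:BR2}
There is a monoidal category of free-monodromic tilting sheaves, with indecomposable objects $\hT_v$ $(v \in W)$. It has an additive functor $\pi_\dag$ to $\scO$ such that $\pi_\dag\hT_v=\scT_v$, and a monoidal functor $\hV$ to $R$-bimodules such that
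\[
\hV(\hT_s)\cong R \otimes_{R^s} R \quad (s \in S), \qquad \V \circ \pi_\dag \cong \hV(-) \otimes_R \bk .
\]
\end{enumerate}
\end{thm}

As usual, $\hT_v$ is a summand of the product of the $\hT_s$ along any reduced expression of $v$, and the character $\sum_v (\pi_\dag\hT:\scN_v)\, v \in \Z[W]$ is multiplicative in $\hT$.

\begin{lem}
\label{lem:big}
For $J \subset S$ we have $\hV(\hT_{w_J}) \cong R \otimes_{R^J} R$ and $\V(\scT_{w_J}) \cong C_J$.
\end{lem}

\begin{proof}
The bimodule $\hV(\hT_{w_J})$ is a summand of a tensor product of bimodules $R \otimes_{R^s} R$ with $s \in J$. It is therefore free of finite rank on the right, and the two actions of $R^J$ agree. The object $\scT_{w_J}$ is the projective cover of $\scL_e$ among the sheaves supported on the Schubert variety of $w_J$, so it is a quotient of $\scT_{w_\circ}$. Hence $\V(\scT_{w_J})$ is a cyclic $R$-module, and its dimension is $[\scT_{w_J}:\scL_e]=|W_J|$. By Nakayama's lemma $\hV(\hT_{w_J})$ is a quotient of $R \otimes_{R^J} R$. Both are free of rank $|W_J|$, so they are isomorphic.
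\end{proof}

\subsection{An upper bound for decomposition numbers}

\begin{prop}
\label{prop:upper}
Let $(J,i,\mu)$ be a critical triple, and let $w,w'$ be the labels of $\xi,\zeta$. Then $[\Delta^A_w:\IC^A_{w'}]$ is at most $1$ in case {\rm(I)}, and at most $5$ in case {\rm(II)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triple-labels} and equations~\eqref{eqn:indep}, \eqref{eqn:Gr-to-flag} and~\eqref{eqn:coset}, this multiplicity equals $(\scT_y:\scN_{w_{J'}})$. Write $s=s_i$ and $m=|W_{J''}|$, and consider the tilting object
\[
\cF=\pi_\dag(\hT_{w_{J'}} \star \hT_s \star \hT_{w_{J'}}).
\]

\textit{Step 1. The character of $\cF$.} Since $W_{J'} \cap sW_{J'}s=W_{J''}$, this character is
\[
\Bigl(\sum_{v \in W_{J'}} v\Bigr)(1+s)\Bigl(\sum_{v \in W_{J'}} v\Bigr)=|W_{J'}|\sum_{v \in W_{J'}} v+m\sum_{v \in W_{J'}sW_{J'}} v .
\]
In particular $\scT_y^{\oplus m}$ is a direct summand of $\cF$.

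\textit{Step 2. Let $d$ be the rank of multiplication by $1-e^{-\alpha_i^\vee}$ on $C_{J'}$. Then $\scT_{w_{J'}}^{\oplus d}$ is a direct summand of $\cF$.} By Lemma~\ref{lem:big} we have $\V(\cF)=R \otimes_{R^{J'}} M$, where $M=R \otimes_{R^s} C_{J'}$. Consider the maps
\[
C_{J'} \to M, \quad x \mapsto e^{\varpi_i} \otimes x-1 \otimes e^{s\varpi_i}x, \qquad \text{and} \qquad M \to C_{J'}, \quad f \otimes x \mapsto fx .
\]
Both are $R$-linear. (For the first one, note that $e^{\varpi_i}$ generates $R$ over $R^s$, and that the sum and the product of $e^{\varpi_i}$ and $e^{s\varpi_i}$ lie in $R^s$.) Their composition is multiplication by $e^{\varpi_i}(1-e^{-\alpha_i^\vee})$, which has rank $d$. Since $R^{J'}$ acts on $C_{J'}$ through the augmentation, the $R^{J'}$-module $M$ has $\bk^{\oplus d}$ as a direct summand. Hence $C_{J'}^{\oplus d}=\V(\scT_{w_{J'}})^{\oplus d}$ is a summand of $\V(\cF)$, and we conclude by full faithfulness of $\V$.

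\textit{Step 3. Conclusion.} Comparing coefficients of $w_{J'}$, we find
$m(\scT_y:\scN_{w_{J'}})+d \leq |W_{J'}|$.
Now $C_{J'}$ is free of rank $m$ over $E=R^{J''} \otimes_{R^{J'}} \bk$, and $e^{\alpha_i^\vee}$ belongs to $R^{J''}$. Therefore
\[
(\scT_y:\scN_{w_{J'}}) \leq \dim E/(1-e^{-\alpha_i^\vee})E .
\]
By~\cite{pittie}, $E$ is the ring $\sK^0(X) \otimes \bk$, where $X$ is the complex flag variety of type $J''$ for the dual Levi subgroup of type $J'$. The weight $\alpha_i^\vee$ has pairing $-1$ with each neighbour of $\alpha_i$ in $J'$.

In case (I) we have $X=\PP^1$, and $e^{-\alpha_i^\vee}$ is the class of $\cO(\pm1)$. The quotient has dimension $1$.

In case (II) we have $X=\PP^2 \times Q$, where $Q=\mathrm{Gr}(2,4)$ is the quadric of dimension $4$, and $e^{-\alpha_i^\vee}$ is the class of $\cO(1,1)^{\pm1}$. Since $\sK^0(\PP^2)=\Z[t]/(1-t)^3$, the quotient is
\[
(\sK^0(Q) \otimes \bk)/\bigl((1-[\cO(-1)])^3\bigr).
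\]
Here $\sK^0(Q)$ has rank $6$, and $(1-[\cO(-1)])^3$ is the class of the structure sheaf of a conic. This class has Euler characteristic $1$, so it is nonzero modulo $2$. The quotient thus has dimension at most $5$.
\end{proof}

\subsection{Monodromy of Whittaker tilting sheaves}

\begin{prop}
\label{prop:monodromy}
Let $\mu \in \bY$ be dominant with $\la \theta,\mu \ra<\ell$, let $\lambda=\mu-\varsigma$, and let $w=w_At_{-\varsigma}$. If $(e^\mu-1)^n \neq 0$ in $C_S$, then $\cT^A_w$ has a nilpotent endomorphism $x$ with $x^n \neq 0$.
\end{prop}

\begin{proof}
Here $A \subset S$ consists of the reflections which fix $\mu$. The cocharacter $\mu : \Gm \to T$ therefore normalizes $I^A_\unip$ and preserves $\cX_A$. Each standard Whittaker sheaf, on $\Gr$ or on $G/B$, is equivariant for this action of $\Gm$. Hence every object $\cF$ of $\Perv^A(\Gr)$ or $\scO^A$ has a unipotent monodromy automorphism $1+x_\cF$; see~\cite{verdier} and~\cite[Sections 2 and 10]{br1}. Monodromy is functorial, and it commutes with pullback and pushforward along equivariant maps and with tensor product by equivariant local systems. It therefore commutes with $\Av^A_\psi$, with restriction to $\Gr^\varsigma$, and with pullback along $q$.

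Set $v_0=w_Aw_\circ$. The restriction of $\cT^A_w$ to $\Gr^\varsigma$ is tilting, and has the shifted pullback of $\scT^A_{v_0}$ as a direct summand. So it suffices to prove that $x^n \neq 0$ on $\scT^A_{v_0}$.

We claim that
\begin{equation}
\label{eqn:Av-big}
\Av^A_\psi(\scT_{w_\circ}) \cong (\scT^A_{v_0})^{\oplus |W_A|}.
\end{equation}
The left-hand side is tilting, and each $\scN^A_v$ occurs in it $|W_A|$ times. Since $v_0$ is the largest label, the right-hand side is a direct summand of it. The left-hand side is also injective, because $\Av^A_\psi$ has an exact left adjoint; hence $\scT^A_{v_0}$ is injective. Applying $\Av^A_\psi$ to $\scL_e \subset \scD_v$, we see that $\scL^A_e \subset \scD^A_v$ for every label $v$. In particular $\scL^A_e \subset \scD^A_{v_0} \subset \scT^A_{v_0}$, so $\scT^A_{v_0}$ is the injective hull of $\scL^A_e$. By BGG reciprocity every $\scN^A_v$ occurs in it. This leaves no room for another summand, and proves~\eqref{eqn:Av-big}.

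By Theorem~\ref{thm:BR}\eqref{it:BR1}, the endomorphism $x^n$ of $\scT_{w_\circ}$ is nonzero, so its image contains the socle $\scL_e$. Since $\Av^A_\psi$ is exact and does not kill $\scL_e$, it follows that $x^n \neq 0$ on~\eqref{eqn:Av-big}, and hence on $\scT^A_{v_0}$.
\end{proof}

\section{Representations}
\label{sec:rep}

\subsection{Triples of type (I)}

\begin{prop}
\label{prop:lowerI}
For a critical triple of type {\rm(I)} we have $[\sM(\xi):\sL(\zeta)]=2$.
\end{prop}

\begin{proof}
Here $\zeta=\xi-\alpha_i^\vee-\alpha_j^\vee$, and the integers $a=\la \alpha_i,\xi \ra$ and $b=\la \alpha_j,\xi \ra$ are $\ell$ and $\ell-1$. If $v$ is a highest weight vector, the $\zeta$-weight space of $\sM(\xi)$ has basis $f_if_jv$, $f_jf_iv$. The contravariant form on it has Gram matrix
\[
\begin{pmatrix} b(a+\ell) & ab \\ ab & a(b+1) \end{pmatrix},
\]
which vanishes modulo $\ell$. So $\zeta$ is not a weight of $\sL(\xi)$.

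The weight $\xi-\alpha_j^\vee$ has multiplicity $1$ in $\sM(\xi)$, and it occurs in $\sL(\xi)$ because $\ell \nmid b$. It is therefore not the highest weight of a composition factor. Finally, $\zeta$ is not a weight of $\sL(\xi-\alpha_i^\vee)$, because $\la \alpha_j,\xi-\alpha_i^\vee \ra=\ell$. The whole weight space thus comes from composition factors $\sL(\zeta)$.
\end{proof}

\subsection{Triples of type (II)}

In this subsection $\ell=2$. We need two facts on general linear groups. Let $V_k$ be the natural module of $\mathrm{GL}_k$, and let $\St_k$ be the Steinberg module of $\mathrm{SL}_k$. We extend $\St_3$ and $\St_4$ to $\mathrm{GL}_3$ and $\mathrm{GL}_4$ with highest weights $(2,1,0)$ and $(4,3,2,1)$, and use their Weyl lattices as integral forms. Set
\[
T_1=\St_3 \otimes V_3, \qquad T_2=\St_4 \otimes \textstyle\bigwedge^2 V_4 .
\]

\begin{lem}
\label{lem:heads}
The modules $T_1$ and $T_2$ have simple heads. In each case, the highest weight of the head is the sum of the highest weight of the first factor and the lowest weight of the second. Moreover $\dim\End(T_1)=3$ and $\dim\End(T_2)=6$.
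\end{lem}

\begin{proof}
This is standard (compare~\cite{donkin}). Each module has the form $\St \otimes V$, with $V$ minuscule of highest weight $\omega$. It is tilting, with one Weyl factor for each weight of $V$, which gives the dimensions. As a module for the product of the Frobenius kernel and the maximal torus of $\mathrm{SL}_k$, it is projective. By~\cite[\S\S II.11.4--II.11.7]{jantzen}, its indecomposable summand containing the highest weight is the projective cover of the simple module of restricted highest weight $\rho+w_\circ\omega$. The character of this summand is $\mathrm{ch}(\St)$ times a Weyl-invariant sum with nonnegative coefficients, which involves $e^\omega$. So this summand is all of $\St \otimes V$, and the claim about heads follows.
\end{proof}

Let $\Omega=\sum_{s,t} e_{st} \otimes e_{ts}$ be the split Casimir operator of $\mathfrak{gl}_k$. In characteristic $0$, on the tensor product of $V_k$ with the simple module of highest weight $\nu$, it acts on the summand of highest weight $\nu+\varepsilon_s$ by the content $\nu_s+1-s$. For our two Steinberg weights all these contents are even. In particular, the action $x_1$ of $\Omega$ on $T_1$ is nilpotent. Let $x_2$ be the action of $\Omega-1$ on $T_2$.

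\begin{lem}
\label{lem:cube}
We have $x_2^3=0$.
\end{lem}

\begin{proof}
We use the action of the degenerate affine Hecke algebra on $\St_4 \otimes V_4 \otimes V_4$ (see~\cite{as}). Number the factors $0,1,2$, let $\sigma=\Omega_{12}$ be the flip, and set $y_1=\Omega_{01}$ and $y_2=\Omega_{02}+\sigma$. Then $y_1y_2=y_2y_1$ and $y_2\sigma=\sigma y_1+1$. By induction we obtain
\begin{equation}
\label{eqn:daha}
y_2^4\sigma-\sigma y_1^4=y_1^3+y_1^2y_2+y_1y_2^2+y_2^3 .
\end{equation}

Regard $T_2$ as the submodule of alternating tensors. Over $\Z$, $\sigma$ acts on it by $-1$, so $x_2$ is the restriction of $y_1+y_2$. The eigenvalues of $x_2$ in characteristic $0$ are sums of two contents, hence even, so $x_2$ is nilpotent modulo $2$. Similarly, $y_1$ satisfies over $\Z$ a polynomial of degree $4$ whose roots are even, so $y_1^4=0$ modulo $2$.

Modulo $2$ we therefore have $y_2^4=(y_1+y_2)^4$, and the right-hand side of~\eqref{eqn:daha} is $(y_1+y_2)^3$. Restricting to $T_2$ gives $x_2^4=x_2^3$. As $x_2$ is nilpotent, $x_2^3=0$.
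\end{proof}

\begin{prop}
\label{prop:lowerII}
For a critical triple of type {\rm(II)} we have $[\sM(\xi):\sL(\zeta)] \geq 6$.
\end{prop}

\begin{proof}
The multiplicity can be computed in the Levi subgroup attached to $J$ (see~\cite[\S II.5.21]{jantzen}). So we may assume that $\bG=\mathrm{Spin}_{12}$, $i=3$ and $\xi=\varsigma+\varpi_3$. Let $\bL$ be the Levi subgroup attached to $J'$, with derived subgroup $\mathrm{SL}_3 \times \mathrm{SL}_4$. Let $\fg_{\pm1}$ be the sum of the root spaces in $\mathrm{Lie}(\bG)$ whose roots involve the third simple root with coefficient $\pm1$. With a suitable identification of the derived subgroup, $\fg_{-1}=V_3 \boxtimes \bigwedge^2V_4$. Write $\sM(\xi)=\bigoplus_{d \geq 0} M_d$, where $M_d$ is the sum of the weight spaces of weight $\xi-\gamma$ such that the third simple root has coefficient $d$ in $\gamma$.

\textit{Step 1. Reduction to $\bL$.} The $\bL$-module $M_0=\St_3 \boxtimes \St_4$ is simple. The action map $\fg_{-1} \otimes M_0 \to M_1$ is surjective by the PBW theorem. It is bijective by Weyl's character formula, since $\la \alpha_3,\xi \ra \geq 1$. Thus $M_1 \cong T_1 \boxtimes T_2$, and by Lemma~\ref{lem:heads} its head is the simple $\bL$-module $\sL_\bL(\zeta)$.

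Let $N \subset M_1$ be the $\bL$-submodule of vectors killed by $\fg_1$. The $\bG$-submodule generated by $N$ does not meet $M_0$, so $N$ lies in the radical of $\sM(\xi)$. The radical is contained in $\bigoplus_{d \geq 1} M_d$. Each of its composition factors $\sL(\zeta')$ contributes to degree $1$ either $0$ or $\sL_\bL(\zeta')$, by~\cite[\S II.2.11]{jantzen}. Since $M_1$ has simple head $\sL_\bL(\zeta)$, we get
\begin{equation}
\label{eqn:lower}
[\sM(\xi):\sL(\zeta)] \geq [N:\sL_\bL(\zeta)] \geq \dim\Hom_\bL(M_1,N).
\end{equation}

\textit{Step 2. $N$ is the kernel of $x_1 \otimes 1+1 \otimes x_2$.} By definition $N$ is the kernel of the map
\[
\fg_{-1} \otimes M_0 \to \Hom(\fg_1,M_0) \cong \fg_{-1} \otimes M_0, \qquad f \otimes v \mapsto (e \mapsto [e,f]v).
\]
This map is defined over $\Z$, the identification being given by the invariant form for which roots have square length $2$. Over $\mathbb{Q}$, invariance of the form shows that it is minus the split Casimir operator of $\mathrm{Lie}(\bL)$. The form restricts to the trace forms on $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$, and the centres contribute scalars. Our map is therefore $-(x_1 \otimes 1+1 \otimes x_2+\kappa)$ for a scalar $\kappa$, which is an integer since the other operators preserve the lattice.

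If $v$ is a highest weight vector, then $f_3v \in N$, because $e_3f_3v=2v=0$. So the map is not injective modulo $2$. Since $x_1$ and $x_2$ are nilpotent, $\kappa$ is even.

\textit{Step 3. Conclusion.} By Step~2, $\Hom_\bL(M_1,N)$ is the kernel of left multiplication by $x_1 \otimes 1+1 \otimes x_2$ on $\End(T_1) \otimes \End(T_2)$. Let $(a_s)$ and $(b_t)$ be the sizes of the Jordan blocks of left multiplication by $x_1$ on $\End(T_1)$ and by $x_2$ on $\End(T_2)$. The kernel has dimension $\sum_{s,t} \min(a_s,b_t)$. We have $\sum_s a_s=3$ and $\sum_t b_t=6$ by Lemma~\ref{lem:heads}, and $b_t \leq 3$ by Lemma~\ref{lem:cube}. Hence
\[
\sum_t \sum_s \min(a_s,b_t) \geq \sum_t \min(3,b_t)=6,
\]
and we conclude by~\eqref{eqn:lower}.
\end{proof}

\subsection{Endomorphisms of tilting modules}

We return to an arbitrary $\ell$. For $\eta \in \bY$ let $L_\eta \in \Gr$ be the image of $z^\eta$. Consider the fixed points in $\Gr$ of the $\ell$-th roots of unity, acting by loop rotation, and let $Z_\eta$ be the component containing $L_\eta$. It is the orbit of $L_\eta$ under the neutral component of $G(\F(\!(z^\ell)\!))$, and is a partial affine flag variety for this group. On $Z_\eta$ one can consider Iwahori--Whittaker sheaves, for the pro-unipotent radical of the Iwahori subgroup attached to the positive Borel subgroup. The orbit of $L_\eta$ carries a nonzero Whittaker local system exactly when $\eta$ is strictly dominant. In this case we denote by $\cE_\eta$ the associated indecomposable parity complex on $Z_\eta$.

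\begin{thm}[{\cite[Theorems 1.2 and 1.4]{rw}}]
\label{thm:RW}
For any $\ell$ and any strictly dominant $\eta$, there is an isomorphism of algebras
\[
\End_\bG(\sT(\eta-\varsigma)) \cong \bigoplus_{j \in \Z} \Hom(\cE_\eta,\cE_\eta[j]).
\]
\end{thm}

For dominant $\mu$, let $P_\mu \supset B$ be the parabolic subgroup of $G$ with roots $\{\beta : \la \beta,\mu \ra \leq 0\}$.

\begin{cor}
\label{cor:endo}
If $\mu$ is dominant and $\la \theta,\mu \ra<\ell$, then
$\End_\bG(\sT((\ell-1)\varsigma+\mu)) \cong \sH^\bullet(G/P_\mu;\bk)$.
\end{cor}

\begin{proof}
Let $\eta=\ell\varsigma+\mu$. The stabilizer of $L_\eta$ contains the root subgroup of $\beta$ in $z$-degree $\ell m$ if and only if $\ell m \geq \la \beta,\eta \ra$. Since $|\la \beta,\mu \ra|<\ell$ for all $\beta$, it is the preimage of $P_\mu$ in the stabilizer of $L_{\ell\varsigma}$, whose reductive quotient is $G$. We obtain a smooth proper fibration $\pi : Z_\eta \to Z_{\ell\varsigma}$ with fibre $G/P_\mu$.

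Let $O \subset Z_{\ell\varsigma}$ be the Iwahori orbit of $L_{\ell\varsigma}$, an affine space. The stabilizer of this point acts on the fibre through the positive unipotent subgroup, so the orbit of $L_\eta$ is dense in $\pi^{-1}(O)$. Since $\varsigma$ is the smallest strictly dominant coweight, no orbit in the boundary of $O$ carries a nonzero Whittaker local system. Hence $\cE_{\ell\varsigma}$ is both the $!$-extension and the $*$-extension of a shifted rank-one local system on $O$. The parity complex $\pi^*\cE_{\ell\varsigma}$ has the same property with respect to $\pi^{-1}(O)$. Its graded endomorphism algebra is therefore
\[
\sH^\bullet(\pi^{-1}(O);\bk)=\sH^\bullet(G/P_\mu;\bk).
\]
In particular it is indecomposable, so it is a shift of $\cE_\eta$. Now apply Theorem~\ref{thm:RW}.
\end{proof}

\section{Failure of the conjecture}
\label{sec:proofs}

\subsection{Nilpotency in cohomology}

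In the cases of~\eqref{eqn:table} we set $X=G/P_\mu$, and denote by $h \in \sH^2(X)$ the ample generator. The ring $\sH^\bullet(X;\bk)$ is obtained by extension of scalars from the integral cohomology of the complex variety of the same type, which we use for computations. We will need the following classical data. The index is the integer $m$ such that the canonical bundle is $\cO(-m)$.
\begin{itemize}
\item In type $D_r$, $X$ is a quadric of dimension $2r-2$.
\item In type $E_6$, $X$ is the Cayley plane, of dimension $16$, degree $78$ and index $12$.
\item In type $E_7$, $X$ has dimension $27$ and degree $13110$.
\item In type $E_8$, $X$ is the adjoint variety, of dimension $57$ and index $29$.
\item In type $F_4$, $X$ is a hyperplane section of the Cayley plane.
\end{itemize}
By Chevalley's formula we have $\sH^{2j}(X;\Z)=\Z h^j$ for $j \leq 2$ in types $E_6$ and $E_8$, and for $j \leq 4$ in type $E_7$.

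\begin{lem}
\label{lem:power}
In cases {\rm(d)}--{\rm(g)} we have $h^n=0$ in $\sH^\bullet(X;\bk)$.
\end{lem}

\begin{proof}
Case (e) follows from (d) by restriction. In the other cases, let $\omega$ be the fundamental weight of $G$ corresponding to $h$. It is minuscule in type $E_6$, and is the highest root in type $E_8$. The Schubert classes $\sigma_\gamma$ are indexed by $\gamma \in W\omega$. Suppose that $\omega-\gamma$ has height less than $n$; in type $E_8$ this implies that $\gamma$ is a root of height at least $3$. Chevalley's formula then reads
\[
h\,\sigma_\gamma=\sum_{j:\ \la \gamma,\alpha_j^\vee \ra=1} \sigma_{\gamma-\alpha_j}.
\]

Now consider the simply connected $\bk$-group of the same type as $G$, and its Weyl module of highest weight $\omega$. Let $v_\gamma$ be the extremal weight vectors, obtained from $v_\omega$ by applying the Tits lifts of elements of $W$. For $\gamma$ as above, the Chevalley generator $f_j$ sends $v_\gamma$ to $v_{\gamma-\alpha_j}$ if $\la \gamma,\alpha_j^\vee \ra=1$, and to $0$ otherwise. So if $f=\sum_j f_j$, the coefficients of $h^n$ are those of $f^nv_\omega$.

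Since $n$ is a power of $\ell$, the operator $f^n$ is the action of the iterated restricted power $f^{[n]}$. This element commutes with $f$, and lies in the sum of the root spaces of height $-n$. The two largest exponents are $8,11$ in type $E_6$ and $23,29$ in type $E_8$. Thus there is exactly one root of height $n$ and exactly one of height $n+1$, and they differ by a simple root. It follows that $\mathrm{ad}(f)$ is injective on the root space of height $-n$, so that $f^{[n]}=0$.
\end{proof}

\begin{prop}
\label{prop:cohomology}
In all the cases of~\eqref{eqn:table}, every $x \in \sH^{>0}(X;\bk)$ satisfies $x^n=0$.
\end{prop}

\begin{proof}
Let $d=\dim X$. In cases (a), (b), (c) we have $n=d-k$, with $k=1,1,2$ respectively. A nonzero product of $n$ homogeneous classes of positive degree has at least $d-2k$ factors in $\sH^2$. So it suffices to show that $h^{d-2k}$ is divisible by $\ell$. On a quadric, $h^j$ is divisible by $2$ for $j>d/2$; this settles (a), since $d \geq 6$. In cases (b) and (c), $\sH^{4k}(X;\Z)=\Z h^{2k}$, so by Poincar\'e duality $h^{d-2k}$ is divisible by the degree of $X$. Now $2$ divides $78$, and $3$ divides $13110$.

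In the remaining cases $n$ is a power of $\ell$, so we may assume that $x \in \sH^{2j}$ is homogeneous and that $jn \leq d$. This forces $j=1$ in cases (d), (e), and $j \leq 2$ in cases (f), (g). Hence $x$ is a multiple of a power of $h$, and Lemma~\ref{lem:power} applies.
\end{proof}

\subsection{Nonvanishing in K-theory}

\begin{prop}
\label{prop:K}
In all the cases of~\eqref{eqn:table}, we have $(e^\mu-1)^n \neq 0$ in $C_S$.
\end{prop}

\begin{proof}
Let $D : \Z[\bY] \to \Z$ be the linear map given by Weyl's dimension formula,
\[
D(e^\nu)=\prod_{\beta \in \fR_+} \frac{\la \beta,\nu+\varsigma \ra}{\la \beta,\varsigma \ra}.
\]
If $f$ is $W$-invariant then $D(fg)=f(1)D(g)$ for all $g$, so $D$ induces a linear form on $C_S$. It therefore suffices to show that $\ell$ does not divide the integer
\[
\chi=D\bigl((1-e^{-\mu})^n\bigr)=\sum_j (-1)^j\binom{n}{j}P(-j), \qquad \text{where } P(j)=D(e^{j\mu}).
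\]
The polynomial $P$ is the Hilbert polynomial of the complex flag variety $X^\vee$ of the dual group, embedded by the weight $\mu$. Thus $\chi$ is the Euler characteristic of the structure sheaf of a general linear section of $X^\vee$ of codimension $n$. Except in type $F_4$, the variety $X^\vee$ has the same type as $X$.

In case (a) the section is a conic, and $\chi=1$. In case (b) it is a curve of degree $78$ with canonical bundle $\cO(3)$, and $\chi=-117$.

In case (c), the positive roots which involve $\alpha_7$ have heights $1,\dots,17$, then $5,\dots,13$, and $9$. With $t=j+9$, this gives
\[
P(j)=\frac{13110}{27!}\, t^3 \prod_{a=1}^8 (t^2-a^2) \prod_{a=1}^4 (t^2-a^2)=\frac{13110}{27!}\bigl(t^{27}-234\,t^{25}+\cdots\bigr).
\]
The central difference of order $25$ sends $t^{27}$ to $27!\,(t^2/2+25/24)$ and $t^{25}$ to $25!$. Evaluating at $t=9-25/2$ we find
\[
\chi=13110\Bigl(\frac{49}{8}+\frac{25}{24}-\frac13\Bigr)=89585 \equiv 2 \pmod 3 .
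\]

In cases (d)--(g), $n$ is a power of $\ell$, so $\chi \equiv 1-P(-n) \pmod \ell$. In cases (d), (f), (g), $n$ is smaller than the index of $X^\vee$, so $P(-n)=0$. In case (e), $X^\vee$ is the adjoint variety of type $F_4$, which has dimension $15$ and index $8$. By Serre duality $P(-9)=-P(1)=-52$, and $3$ does not divide $53$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
Choose a critical triple by Lemma~\ref{lem:exist}, and let $w,w'$ be the labels of $\xi,\zeta$. In case (I), the multiplicity for $\bG$ is $2$ by Proposition~\ref{prop:lowerI}, and the one on $\Gr$ is at most $1$ by Proposition~\ref{prop:upper}. In case (II), the former is at least $6$ by Proposition~\ref{prop:lowerII}, and the latter is at most $5$ by Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endo}]
In all cases $\la \theta,\mu \ra<\ell$, and the label is given by Lemma~\ref{lem:label}. The assertion on $\sT((\ell-1)\varsigma+\mu)$ follows from Corollary~\ref{cor:endo} and Proposition~\ref{prop:cohomology}. The assertion on $\cT^A_w$ follows from Propositions~\ref{prop:monodromy} and~\ref{prop:K}.
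\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivalence as in Conjecture~\ref{conj} preserves decomposition numbers and sends $\cT^A_w$ to $\sT(w^{-1} \cdot \lambda)$. So it cannot exist for the blocks in Theorem~\ref{thm:characters} or Theorem~\ref{thm:endo}. For $\ell=2$, the first theorem covers types $B$, $C$, $E_7$, $E_8$, $F_4$, and the second covers types $D$ and $E_6$. For $\ell=3$, the first covers $G_2$, and the second covers $F_4$, $E_6$, $E_7$, $E_8$. The second also covers $E_8$ with $\ell=5$.
\end{proof}

\subsection{An example}

When $\ell$ is the ratio of the square lengths of the roots, the failure can come simply from the exchange of long and short roots. Take $G=\mathrm{SO}_5$, $\bG=\mathrm{Sp}_4$ and $\ell=2$. Identify $\bY$ with $\Z^2$ in such a way that $\alpha_1=x_1-x_2$ and $\alpha_2=x_2$; then $\theta=x_1+x_2$ and $\varsigma=(2,1)$. Let $\lambda=(-1,-1)$, so that $A=\{s_2\}$, and consider the neutral component of $\Gr$. The weights $(0,0)$ and $(1,1)$ have labels $s_0$ and $s_1s_2s_0$.

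The orbit $\Gr^{\theta^\vee}$ is a line bundle over the variety of isotropic planes in $\F^5$, which is $\PP^3$. Its Iwahori orbits have labels $s_0$, $s_2s_0$, $s_1s_2s_0$, $s_2s_1s_2s_0$, and lie over the cells of dimension $0,1,2,3$. The standard sheaf of the cell $\PP^2 \smallsetminus \PP^1$ has two composition factors, the shifted constant sheaves on $\PP^2$ and on $\PP^1$. By~\eqref{eqn:indep} it follows that
\[
[\Delta^A_{s_1s_2s_0}:\IC^A_{s_0}]=0 .
\]
On the other hand, $\sM(1,1)$ is the $5$-dimensional orthogonal representation of $\mathrm{Sp}_4=\mathrm{Spin}_5$. In characteristic $2$ its bilinear form has a one-dimensional radical, so $[\sM(1,1):\sL(0,0)]=1$.

No explanation of this kind is available in types $D$ and $E$. There the root system is self-dual, and the obstruction is the difference between cohomology and K-theory.

\begin{thebibliography}{BGMRR}

\bibitem[ACR]{acr}
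P.~Achar, N.~Cooney, and S.~Riche, \emph{The parabolic exotic t-structure}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018).

\bibitem[AR1]{modrap1}
P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties I: tilting and parity sheaves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[AR2]{ar}
P.~Achar and S.~Riche, \emph{A geometric Steinberg formula}, Transform. Groups \textbf{28} (2023).

\bibitem[AR3]{ar-survey}
P.~Achar and S.~Riche, \emph{Tilting modules for reductive algebraic groups: characters and support varieties}, arXiv:2511.05063.

\bibitem[AS]{as}
T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\mathbb{C})$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998).

\bibitem[BBM]{bbm}
A.~Be\u{\i}linson, R.~Bezrukavnikov, and I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[BGMRR]{bgmrr}
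R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche, and L.~Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[BR1]{br1}
R.~Bezrukavnikov and S.~Riche, \emph{A topological approach to Soergel theory}, in \emph{Representation theory and algebraic geometry}, Birkh\"auser, 2022; arXiv:1807.07614.

\bibitem[BR2]{br2}
R.~Bezrukavnikov and S.~Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[Do]{donkin}
S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993).

\bibitem[Eb]{eberhardt}
J.~N.~Eberhardt, \emph{K-motives and Koszul duality}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[FM]{fm}
M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999).

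\bibitem[Ja]{jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ko]{korhonen}
M.~Korhonen, \emph{Decomposition of exterior and symmetric squares in characteristic two}, Linear Algebra Appl. \textbf{624} (2021).

\bibitem[Pi]{pittie}
H.~Pittie, \emph{Homogeneous vector bundles on homogeneous spaces}, Topology \textbf{11} (1972).

\bibitem[RW]{rw}
S.~Riche and G.~Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{136} (2022); arXiv:2003.08522.

\bibitem[So]{soergel}
W.~Soergel, \emph{On the relation between intersection cohomology and representation theory in positive characteristic}, J. Pure Appl. Algebra \textbf{152} (2000).

\bibitem[St]{steinberg}
R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975).

\bibitem[Ve]{verdier}
J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque \textbf{101--102} (1983).

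\end{thebibliography}

\end{document}
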